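\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Irreducibility in every degree]{Irreducibility of moduli spaces of rank two sheaves of odd degree on surfaces of every degree in $\pp^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a very general surface of any degree $d\geq 6$ in $\pp^3$, we determine exactly when the moduli space of stable rank two torsion-free sheaves with determinant $\Oo(1)$ is irreducible. The threshold for $c_2$ is about $d^3/2$. The moduli space of bundles is irreducible already from about $5d^3/12$, and for $c_2\geq 20$ on a sextic.
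\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\pp^3_{\cc}$ be a smooth surface of degree $d\geq 6$ whose Picard group is generated by $\Oo_X(1)$, for instance a very general one. Write $\Mb(c_2)$ for the projective moduli space of stable torsion-free sheaves of rank two, determinant $\Oo_X(1)$ and second Chern class $c_2$. Write $M(c_2)$ for its open subset of bundles, and $M(c_2,c_2')$ for the stratum of sheaves whose double dual lies in $M(c_2')$. With $\chi:=\chi(\Oo_X)=1+\binom{d-1}{3}$, the expected dimension is
$$
e(c_2):=4c_2-d-3\chi .
$$
A moduli space is {\em good} if the obstruction space vanishes at a general point of each component.

On a very general quintic, Nijsse \cite{Nijsse} proved irreducibility for $c_2\geq16$. Mestrano and Simpson \cite{MS} then showed that $M(c_2)$ is irreducible for all $c_2\geq4$, that $\Mb(c_2)$ is irreducible for $c_2\geq11$ and good for $c_2\geq10$, and that $\Mb(10)$ has two components. On a very general sextic, Pal \cite{Pal} obtained irreducibility for $c_2\geq27$, and goodness of $M(c_2)$ for $c_2\geq20$.

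Here we treat all degrees at once. Put
$$
N_0:=2\chi-\frac{d(d-5)}2,\qquad N_1:=\chi+\frac{d(d-3)(d-4)}4,\qquad N_2:=3\chi-2d+5 .
$$
Then $N_0<N_1<N_2$, and these numbers grow like $d^3/3$, $5d^3/12$ and $d^3/2$.

\begin{theorem}
\label{main}
For $c_2\geq N_1$, the moduli space of bundles $M(c_2)$ is nonempty, irreducible, good and normal.

The moduli space $\Mb(c_2)$ is nonempty if and only if $c_2\geq d-1$. In that range, it is irreducible if and only if $c_2=d-1$ or $c_2>N_2$, and it is good if and only if $c_2\geq N_2$. The space $\Mb(N_2)$ has exactly two irreducible components, the closure of $M(N_2)$ and the lowest stratum $M(N_2,d-1)$.

Finally, $\Mb(c_2)$ is connected for $c_2>N_0$ and normal for $c_2>N_2$.
\end{theorem}

\begin{table}[h]
\caption{The bounds in low degree}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$d$ & $6$ & $7$ & $8$ & $9$ & $10$\\ \hline
$N_0$ & $19$ & $35$ & $60$ & $96$ & $145$\\
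$\lceil N_1\rceil$ & $20$ & $42$ & $76$ & $125$ & $190$\\
$N_2$ & $26$ & $54$ & $97$ & $158$ & $240$\\ \hline
\end{tabular}
\end{table}

Setting $d=5$ gives $N_2=10$, and the second paragraph becomes the statement of \cite{MS}. The first paragraph reaches about $d^3/12$ further values of $c_2$. At these values the compactification is reducible while the space of bundles is not.

Irreducibility for $c_2\gg0$ on any surface is due to Gieseker--Li \cite{GL} and O'Grady \cite{OG}. O'Grady's explicit bound, for trivial determinant on complete intersections of large degree, is $c_2>95K_X^2+11\chi+1$; in our situation $K_X^2\sim d^3$. Some lower bound is necessary. Reducible spaces of bundles occur in large degree \cite{Mestrano,CH} and on the sextic \cite{MS}, and disconnected ones occur on some surfaces of Picard rank one \cite{CHK}. The bound $N_2$ is optimal in every degree. We do not claim this for $N_1$; see Section \ref{remaining}.

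\medskip
\begin{center}
{\large\em Outline of the proof}
\end{center}

As in \cite{MS}, irreducibility comes from connectedness together with a bound on the singular locus. Each ingredient needs a different argument in arbitrary degree.

Following Donaldson and Zuo \cite{Donaldson,Zuo} and Mestrano--Simpson \cite{MS1}, we sort potentially obstructed bundles by the determinant of a twisted endomorphism. To make the estimates sharp enough we use a Clifford inequality on plane sections (Section \ref{plane}) and the rank of a holomorphic two-form on the moduli space (Section \ref{twoform}). The resulting bounds are in Section \ref{obstructed}.

For connectedness (Section \ref{connected}) we take, on a given connected component, a section of the lowest possible twist. Many of its zeros can be moved onto a plane, and then O'Grady's elementary modifications \cite{OG} lower the twist.

For $c_2<N_2$ the space $\Mb(c_2)$ has components of excess dimension, so Hartshorne's theorem on local complete intersections, used in \cite{MS}, does not apply. We contract these components by passing to the Donaldson--Uhlenbeck space. After an elementary modification, that space is locally cut out by the expected number of equations in a normal variety (Section \ref{uhlenbeck}). Grothendieck's connectedness theorem then gives irreducibility of $M(c_2)$. The statements on $\Mb(c_2)$ follow by comparing dimensions of strata.

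\section{Preliminary facts}

Put $k:=d-4\geq2$, so that $K_X=\Oo_X(k)$ and $\chi=d(k^2+2k+3)/6$. The letter $C$ denotes a smooth plane section, of genus $g=1+d(k+1)/2$. Set
$$
R_t:=H^0(\Oo_X(t)),\qquad r_t:=\dim R_t,\qquad s_t:=r_t-r_{t-1}=h^0(\Oo_C(t)),
$$
$$
b_i:=\sum_{t=0}^i(3s_t-3)=3(r_i-i-1),\qquad \lambda_i:=r_{2i}-b_i,\qquad u:=c_2-d+1 .
$$
Thus $b_0=0$, $b_1=6$, $b_2=21$ and
$$
e(c_2)=4u+2-b_k,\qquad N_2=b_k+d-1,\qquad N_0=r_k+r_{k-1}+5.
$$

For a bundle $E$ write $V:={\rm End}^0(E)$. A sheaf $F$ is {\em potentially obstructed} if it has a nonzero trace-free map $F\to F(k)$; then so is $F^{**}$. At all other points $\Mb(c_2)$ is smooth of dimension $e(c_2)$. Every component has dimension at least $e(c_2)$, and where equality holds the space is a local complete intersection \cite[\S4.5]{HL}.

The scheme of length $l$ quotients of a rank two bundle is irreducible of dimension $3l$. The quotients with a given support cycle also form an irreducible set \cite{Li,EL}. So
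\begin{equation}
\label{strata}
\dim M(c_2,c_2')=\dim M(c_2')+3(c_2-c_2'),
\end{equation}
and this stratum is irreducible if $M(c_2')$ is.

There is a projective morphism $\pi$ from $\Mb(c_2)$ to the Donaldson--Uhlenbeck space. Two sheaves lie in the same fiber exactly when they have the same $F^{**}$ and the same support cycle of $F^{**}/F$. In particular the fibers are connected. On a family $\Ee$, the slant product $(4c_2(\Ee)-c_1(\Ee)^2)/[C]$ is the pullback of an ample rational class. See \cite{Li} and \cite[\S8.2]{HL}.

For $E\in M(c_2)$, Riemann--Roch gives
\begin{equation}
\label{RR}
\chi(E(m))=N_0-c_2-m(k-1-m)d .
\end{equation}
Let $m\geq0$ be minimal with $h^0(E(m))>0$. A nonzero section $\sigma$ of $E(m)$ gives
\begin{equation}
\label{serre}
0\to\Oo_X(-m)\to E\to J_P(m+1)\to0,
\end{equation}
where $P$ has length $n=c_2+m(m+1)d$. With $a=k+2m+1$, the extension classes are the linear forms on $H^0(\Oo_P(a))$ which vanish on $R_a$. The middle term is locally free exactly when the form generates the dualizing module of $P$. One computes
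\begin{equation}
\label{threen}
3n-r_a=e(c_2)+\chi(E(m)).
\end{equation}

\begin{lemma}
\label{num}
Suppose $1\leq i\leq k$.
\begin{enumerate}
\item $r_a-r_{a-2i}\geq3(r_i-1)$ for $a\geq2i$.
\item $r_{i+j}+r_{i-j}+2r_{i-j-1}\leq r_{2i}+1$ for $1\leq j\leq i$.
\item $b_i+2b_{i-1}-r_{2i}$ is at least $-4$, and at least $6$ if $i\geq3$.
\item $\lambda_i-\lambda_{i-1}\geq b_{i-1}-b_{i-2}+2$ if $i\geq2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sequence $s_t=\binom{t+2}2-\binom{t-d+2}2$ is increasing, binomials with negative top entry being zero. It satisfies $s_{2i}\geq3s_i-3\geq2s_i$. Summing $s_{2l-1}+s_{2l}\geq3s_l$ gives (1). Summing $s_{i+j+l}\geq s_{2l+2}\geq3s_l+3$ over $1\leq l\leq i-j$ gives (2). Since $r_{2i}\leq\binom{2i+3}3$, the quantity in (3) is at least $(i^3+12i^2-31i-6)/6$. For (4), use $r_{2i}-r_{2i-2}\geq(2i+1)^2-(i-3)^2$ and $b_i-b_{i-2}=3(i+1)^2-6$.
\end{proof}

\section{Restriction to a plane section}
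\label{plane}

\begin{lemma}
\label{restrict}
If $E\in M(c_2)$, then $E|_C$ is stable for general $C$.
\end{lemma}
\begin{proof}
We use the Grauert--M\"ulich method. Suppose the contrary. After a generically finite base change, the general plane section carries a line subbundle $L\subset E|_C$ of degree $\geq d/2$. These subbundles define a map from the total space of the family to $\pp(E)$.

Suppose its image is a surface. By Bertini the preimage of a general $C$ in that surface is irreducible. It contains a section over $C$, so the surface is birational to $X$. It then defines a destabilizing subsheaf of $E$, which is impossible.

So the map is dominant. Its derivative along the planes through a fixed point is a nonzero map $\Omega_{\pp^2}(1)|_C\to L^{-2}(1)$. The bundle $\Omega_{\pp^2}(2)|_C$ is globally generated and has no trivial quotient. Its image in $L^{-2}(2)$ is therefore a nontrivial globally generated line bundle of degree $\leq d$. By M.~Noether's theorem \cite{Hartshorne}, such a bundle is $\Oo_C(1)$ or $\Oo_C(1)(-p)$. Hence $L^{-2}(1)$ is $\Oo_C(-p)$, or $\Oo_C(q-p)$ with $p\neq q$, or $\Oo_C$.

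The unordered pair $\{L,L^{-1}(1)\}$ is determined by $E|_C$, and $C$ is not hyperelliptic. In the first two cases, $p$ or $p+q$ therefore defines a divisor of relative degree $1$ or $2$ on the universal plane section. That variety is a $\pp^2$-bundle over $X$, so all relative degrees are multiples of $d$, a contradiction.

In the last case take the generic member of a general pencil. It has rational points, so the Galois invariant class $L$ is defined over $\cc(t)$. But its Picard group is freely generated by the $d$ base points, and their sum $\Oo_C(1)$ is not divisible by $2$.
\end{proof}

Call a bundle on $C$ {\em generically generated} if its sections span its generic fiber.

\begin{lemma}
\label{convex}
Let $W$ be a bundle of rank $r$ on $C$, and put $h(t):=h^0(W(t))$.
\begin{enumerate}
\item If $W(t)$ and $W^*(d-3-t)$ are generically generated, then $h(t+1)-2h(t)+h(t-1)\geq r$.
\item For all $t$ we have $h(t)\leq rs_t+\deg^+W$, where $\deg^+W\geq0$ is the largest degree of a subsheaf of $W$.
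\end{enumerate}
\end{lemma}
Bounds of the kind in (2) were obtained by wall-crossing in \cite{FeyLi}. We give a direct proof.
\begin{proof}
Project from a point off $C$ to get $p:C\to\pp^1$. Write $K=\cc(\pp^1)$ and $\cc(C)=K(z)$, with $z$ the remaining affine coordinate. Let $F_t$ be the $K$-span of $H^0(W(t))$ in the generic fiber of $W$. Splitting $p_*W$ shows that $\dim F_t=h(t)-h(t-1)$. Also $F_t+zF_t\subset F_{t+1}$.

The space $F_t$ contains no nonzero $K(z)$-subspace. Indeed, every map $p_*W(t)\to\omega_{\pp^1}$ kills $F_t$. By duality every map $W(t)\to\omega_C$ would kill such a subspace, contrary to the hypothesis on $W^*$.

For a $K$-subspace $F$ with this property put $\beta(F):=\dim(F+zF)-\dim F$. We claim that its $K(z)$-span has dimension at most $\beta(F)$. If $F\neq0$, then $F':=F\cap z^{-1}F$ is a proper subspace, of codimension $\beta(F)$. So $F'+zF'$ has codimension $\beta(F)-\beta(F')$ in $F$, and the claim follows by induction. Applied to $F_t$, it gives (1).

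We prove (2) by induction on $r$. If $W(t)$ is not generically generated, its sections lie in a subbundle of lower rank. If $W^*(d-3-t)$ is not, all its sections kill some subbundle $W'\neq0$, and then $h(t)=\chi(W'(t))+h^0((W/W')(t))$. Induction gives the bound in both cases. The remaining $t$ form a finite interval. The second difference of $s_t$ is at most $1$, so $h(t)-rs_t$ is convex there by (1). It is thus bounded by its values just outside the interval.
\end{proof}

\begin{proposition}
\label{clifford}
If $E|_C$ is stable and $0\leq t\leq k$, then
$$
h^0(V|_C(t))\leq3s_t-3,\qquad h^0(E|_C(t))\leq s_t+s_{t+1}-1 .
$$
\end{proposition}
\begin{proof}
The bundle $V|_C$ is self-dual and semistable, and has no sections. So $f(t):=h^0(V|_C(t))-3s_t$ satisfies $f(t)=f(d-3-t)$ and $f(0)=-3$. Let $0<t<d-3$. If $V|_C(t)$ is not generically generated, Lemma \ref{convex}(2) in rank $\leq2$ gives $f(t)\leq-s_t\leq-3$. By symmetry $f(t)\leq-3$ also if $V|_C(d-3-t)$ is not generically generated. At the other values $f$ is convex, so $f\leq-3$ throughout.

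The same argument applies to $f(t):=h^0(E|_C(t))-s_t-s_{t+1}$. Here $f(t)=f(k-t)$ and $f(-1)=-1$, and $f(t)\leq-s_t$ when $E|_C(t)$ is not generically generated.
\end{proof}

\begin{corollary}
\label{small}
If $E\in M(c_2)$ has $h^0(E)=0$, then $u\geq6$. The space $M(c_2)$ is empty for $u<0$ and for $u=2$. It is irreducible of dimension $2$ for $u=0$, and of dimension $3$ for $u=1$.
\end{corollary}
\begin{proof}
If $h^0(E)=0$, then
$$
N_0-c_2\leq h^2(E)=h^0(E(k-1))\leq\sum_{t=1}^{k-1}(s_t+s_{t+1}-1)=r_k+r_{k-1}-d,
$$
so $c_2\geq d+5$.

For $u\leq2$ we therefore have \eqref{serre} with $m=0$, $a=d-3$ and $n\leq2a+1$. A scheme of length $\leq2a+1$ which imposes dependent conditions in degree $a$ meets some line in length $\geq a+2=d-1$ \cite[Lemma 34]{BGI}. Let $\ell$ be a linear form vanishing on this line. Multiplying the extension class by $\ell$ gives a form on a scheme of length $\leq2$ which kills $R_{a-1}$, so is zero. Thus $\ell$ vanishes on $P$. Hence $P$ lies on the line, and $n$ is $d-1$ or $d$.

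Conversely, for each of these two lengths the collinear $P$ form an irreducible family of dimension $4$, as $X$ contains no line. The extension space has dimension $u+1$, its general member is a stable bundle, and $h^0(E)=3$. So $M(c_2)$ is irreducible of dimension $u+2$.
\end{proof}

\section{The two-form}
\label{twoform}

Let $Z\subset M(c_2)$ be an irreducible subvariety of dimension $D$. We work on a smooth variety $T$, \'etale over $Z$ and carrying a family $\Ee$. We shrink $T$ or pass to a cover whenever convenient. Let $E$ be a general member, and $T_Z\subset H^1(V)$ the tangent space. Choose $C=\{\ell=0\}$ with $E|_C$ stable. Put
$$
\tau_i:=b_i-h^0(V(i))\qquad(0\leq i\leq k).
$$
By Proposition \ref{clifford} we have $0=\tau_0\leq\tau_1\leq\dots\leq\tau_k$. Also $h^1(V)=4u+2-\tau_k$.

The section $\theta:=\ell^k$ of $K_X$ defines a two-form $\omega(\xi,\eta)=\int_X\theta\,{\rm Tr}(\xi\eta)$ on $T$. Let $\rho$ be its generic rank, an even number.

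\begin{lemma}
\label{radical}
Let $F$ be a subspace of the radical of $\omega|_{T_Z}$. Suppose that $\ell^i:H^1(V)\to H^1(V(i))$ is injective on $F$, where $0\leq i\leq k$. Then $D+\dim F\leq4u+2-\tau_i$. In particular
\begin{equation}
\label{TW}
D\leq4u+2-\tau_i\quad(0\leq i\leq k),\qquad 2D\leq4u+2+\rho .
\end{equation}
\end{lemma}
\begin{proof}
The subspace $\theta F\subset H^1(V(k))=H^1(V)^*$ annihilates $T_Z$. So $\dim\theta F\leq4u+2-\tau_k-D$. The kernel of $\ell^{k-i}:H^1(V(i))\to H^1(V(k))$ has dimension
$$
h^0(V(k)|_{(k-i)C})-h^0(V(k))+h^0(V(i))\leq\tau_k-\tau_i
$$
by Proposition \ref{clifford}. Adding gives the first assertion. For \eqref{TW}, take $F=0$, and then take the whole radical with $i=0$.
\end{proof}

Up to a nonzero constant, $\omega$ is obtained by pairing $\theta$ with the component of $c_2(\Ee)$ in $H^0(\Omega^2_T)\otimes H^2(\Oo_X)$. This holds for any family of bundles; see \cite{OGforms} and \cite[\S10.3]{HL}. Twisting does not change the form. So if $c_2(\Ee(m))$ is represented by a combination of graphs of maps $p_i:T\to X$, then $\omega$ is a linear combination of the $p_i^*\theta$, as in \cite{Mumford}.

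\begin{lemma}
\label{points}
Let $p_1,\dots,p_n:T\to X$ be morphisms, and let $\rho$ be the generic rank of a linear combination of the $p_i^*\theta$. Let $w\geq1$.
\begin{enumerate}
\item If for general $z$ a $w$-dimensional subspace of $R_a$ vanishes at all the $p_i(z)$, then $\rho\leq2(r_a-w)$.
\item If it vanishes to order two at these points and $a\leq2k$, then $3\rho\leq2(r_a-w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that the subspaces are the full spaces of such forms, that they form a bundle on $T$, and that the rank is constant.

For (1), fix a nonzero form $f$ in one of them. The locus where $f$ vanishes at all the $p_i$ is nonempty, of codimension $\leq r_a-w$. It is isotropic because the points stay on a fixed curve. This gives (1).

For (2), suppose first that the general form defines a reduced curve. Replace $T$ by an open subset of its image in $X^n$. The total space of our bundle then maps generically finitely to $R_a$. The image of the differential consists of forms vanishing at the $p_i(z)$. If the space of those forms has dimension $w'$, we get $\rho\leq\dim T\leq w'-w$. Add the inequality $2\rho\leq4(r_a-w')$ from (1) to four times this one, and divide by two.

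In general, by Bertini, the forms are $\gamma^2f$, where $\gamma$ has some degree $t$ and depends only on $z$, and the general $f$ is reduced. Apply (1) to the points on $\gamma=0$, and the previous case to the other points. This gives $3\rho\leq6(r_t-1)+2(r_{a-2t}-w)$. Conclude by Lemma \ref{num}(1).
\end{proof}

\section{Potentially obstructed bundles}
\label{obstructed}

\begin{theorem}
\label{bounds}
Let $Z\subset M(c_2)$ be an irreducible subvariety of dimension $D$ consisting of potentially obstructed bundles.
\begin{itemize}
\item[(A)] If $u\geq1$, then $D\leq3u+1$.
\item[(B)] For every integer $c\geq\max(c_2,N_1)$, we have $D+2(c-c_2)\leq e(c)-2$.
\end{itemize}
\end{theorem}

The proof occupies this section. With $v:=c-d+1\geq u$, statement (B) reads $D+2(v-u)\leq4v-b_k$. The hypothesis $c\geq N_1$ is used only through $c>N_0$ and
\begin{equation}
\label{vv}
4v\geq r_{2k}+b_k+4,\qquad 7v\geq4b_k+3d(m^2+m+1)-4\quad(1\leq2m+1\leq k).
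\end{equation}
To check these, put $c=N_1$ and use $r_{2k}=\chi+dk^2$. The margin in the first inequality is $d(k-1)-6\geq0$. In the second it is $7$ for $k=2$, and at least $d(2k^2+k+3)/12-13\geq1$ for $k\geq3$.

Keep the notation of Section \ref{twoform}. Let $j$ be minimal with $h^0(V(j))>0$, so $1\leq j\leq k$. There are two cases, according as $E(m)$ has a section for some $m$ with $2m+1\leq j$, or not.

\subsection{Bundles with a section of low degree}

Suppose $0\neq\sigma\in H^0(E(m))$ with $2m+1\leq j$. Since $V={\rm Sym}^2(E)(-1)$, squaring sections shows that $j=2m+1$ and that $m$ is minimal. Choose $\sigma$ algebraically over $T$. We have \eqref{serre} and
\begin{equation}
\label{sym}
0\to E(-m-1)\stackrel{\sigma}{\to}V\to J_P^2(j)\to0 .
\end{equation}
Put $a=k+j$ and $w:=h^0(J_P^2(a))$. As $\sigma$ deforms along $Z$, the space $T_Z$ is killed by $\sigma:H^1(V)\to H^1(E(m))$. The transpose of this map is $H^1(E(k-m-1))\to H^1(V(k))$. By \eqref{sym} its rank is $h^1(E(m))-h^2(E(m))+h^0(V(k))-w$. Therefore
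\begin{equation}
\label{petri}
D\leq e(c_2)+\chi(E(m))-1+w=3n-r_a-1+w .
\end{equation}
If $w=0$, then $D\leq e(c_2)+N_0-c_2-1=3u+1-(N_2-N_0)$. This gives (A), and it gives (B) because $c>N_0$.

Assume $w>0$. Lemma \ref{points} and \eqref{TW} give $3D\leq6u+3+r_a-w$. Adding \eqref{petri}, we get
$$
4D\leq6u+3n+2=9u+3d(m^2+m+1)-1 .
$$
By \eqref{vv} it follows that $4(D+2(v-u))\leq4(4v-b_k)+3$, which proves (B).

For (A), let $i\geq j$ be minimal such that one of
$$
w_1:=h^0(J_P(i)),\qquad w_2:=h^0(J_P^2(i+j))
$$
is nonzero. Then $i\leq k$. If $i=1$, Lemma \ref{points} gives $\rho\leq6$, so $D\leq2u+4$. This proves (A) for $u\geq3$, and Corollary \ref{small} covers $u=1,2$.

Let $i\geq2$, and put $x:=b_{i-1}-r_{i-j-1}$ and $y:=b_i-r_{i-j}$. The bundle $V$ is filtered with quotients $\Oo_X(-j)$, $J_P$ and $J_P^2(j)$. Hence
$$
\tau_i\geq\tau_{i-1}\geq x,\qquad \tau_i\geq y-w_1-w_2 .
$$
Moreover
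\begin{equation}
\label{xy}
y\geq r_i,\qquad x\geq r_i+r_{i-1}-4i-1\geq r_i-5,\qquad 2x+y\geq r_{i+j}+5 .
\end{equation}
The last inequality follows from Lemma \ref{num}(2),(3) if $i\geq3$. If $i=2$, then $j=1$, $x=5$ and $y=17$.

Suppose $\rho\geq2\tau_i+2$. By Lemma \ref{points}, $w_1\leq r_i-\tau_i-1$ unless $w_1=0$, and $w_2\leq r_{i+j}-3\tau_i-3$ unless $w_2=0$. According as $w_2=0$, or $w_1=0$, or neither, we obtain
$$
y\leq r_i-1,\qquad 2x+y\leq r_{i+j}-3,\qquad\mbox{or}\qquad 3x+y\leq r_i+r_{i+j}-4 .
$$
Each contradicts \eqref{xy}. So $\rho\leq2\tau_i$. Now \eqref{TW} gives $D\leq2u+1+\tau_i$ and $D\leq4u+2-\tau_i$, and their sum gives (A).

\subsection{Bundles coming from a double cover}

Suppose now that $h^0(E(m))=0$ whenever $2m+1\leq j$. Then $u\geq6$ by Corollary \ref{small}. For $0\neq\phi\in H^0(V(j))$, the form $\delta:=-\det\phi\in R_{2j}$ is not a square. Indeed, if $\delta=\alpha^2$ then $\phi-\alpha$ has rank one. Its kernel and image would give sections of $E(m)$ and $E(j-1-m)$ for some $m$.

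\begin{lemma}
\label{spectral}
In any family of rank two bundles $E'$ with trace-free maps $\phi':E'\to E'(i)$, where $i\geq1$ and $\det\phi'$ defines a reduced curve, the isomorphism classes of $(E',\cc\phi')$ depend on at most $r_{2i}-1$ parameters. Equality forces the curves to be dense in $\pp R_{2i}$.
\end{lemma}
\begin{proof}
Suppose the general curve has $p$ components. Since $r_{a+b}\geq r_a+r_b+2$ for $a,b\geq1$, such curves have codimension at least $3(p-1)$.

Fix the curve. Then $E'$ is the direct image of a reflexive rank one sheaf on the normal double cover $S$ branched along it. Such sheaves depend on at most $q:=\dim\Pic^0(\tilde S)$ parameters, where $\tilde S$ is a resolution.

We bound $q$ by a classical argument. The group $\Pic^0(\tilde S)$ injects into the class group of $S$. The involution acts on it by $-1$, because $X$ is regular. So its $2^{2q}$ points of order dividing two are invariant classes. By Hilbert's Theorem 90, invariant classes are represented by invariant divisors. They therefore form an infinite group generated by $\Oo_S(1)$ and the $p$ ramification components. Hence $2q\leq p$. So $q=0$ if $p=1$, and $q<3(p-1)$ otherwise.
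\end{proof}

Put $w:=h^0(V(j))$. For general $(E,\phi)$ write $\delta=\gamma^2\delta'$ with $\delta'$ reduced. Let $t:=\deg\gamma$ and $i:=j-t\geq1$.

\medskip
\noindent{\bf Case $t=0$.}
Lemma \ref{spectral} gives $D\leq r_{2j}-w$, and \eqref{TW} gives $D\leq4u+2-b_j+w$. Thus
\begin{equation}
\label{tzero}
2D\leq4u+2+\lambda_j .
\end{equation}
For $j\geq3$, add $2D\leq8u+4-2b_{j-1}$ and use Lemma \ref{num}(3) to get (A). For $j=1$ we have $D\leq9$, which suffices.

For $j=2$ we have $D\leq2u+8$. So (A) can fail only if $u=6$, $D=20$ and $w=15$. In that event $(E,\phi)\mapsto\delta$ is dominant, by Lemma \ref{spectral}. A general $\phi$ then vanishes nowhere, and there is an exact sequence
$$
0\to\Oo_X(-2)\to V\stackrel{[\phi,\cdot]}{\longrightarrow}V(2)\to\Oo_X(4)\to0,
$$
with some class $\kappa\in H^2(\Oo_X(-6))$. It identifies $\mathbb H^1(V(l)\to V(l+2))$ with the annihilator of $\kappa$ in $R_{l+4}$. For $l=0$ this is the deformation space of $(E,\phi)$, mapped to $R_4$ by the differential of $\delta$. So $R_4\kappa=0$, and $\kappa=0$ by duality. The graded module of these $\mathbb H^1$ is therefore cyclic. Hence $T_Z\subset R_4\xi$ for a single $\xi\in H^1(V(-4))$. By skew-symmetry $\rho=0$, and \eqref{TW} gives $D\leq13$, a contradiction.

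\medskip
\noindent{\bf Case $t\geq1$.}
Choose $\phi$ and $\gamma$ algebraically over $T$, and put $\phi':=\phi/\gamma$. The bundle $E':=(E+\phi'E(-i))^{**}$ satisfies $E\subset E'\subset\gamma^{-1}E$. Since $\phi'^2=\delta'$, we get a map $\phi':E'\to E'(i)$ to which Lemma \ref{spectral} applies. So the Kodaira--Spencer map of the family $E'$ has rank at most $r_{2i}-1$.

Let $\omega'$ be the two-form of that family. The difference of the two second Chern classes is supported on $\gamma=0$. By Lemma \ref{points}(1), $\omega-\omega'$ has rank at most $2(r_t-1)$. Let $F\subset T_Z$ be the intersection of its radical with the kernel of the Kodaira--Spencer map of $E'$. Then $F$ lies in the radical of $\omega$, and
$$
\dim F\geq D-r_{2i}-2r_t+3 .
$$
An element of $F$ maps to zero in ${\rm Ext}^1(E,E')$. Multiplication by $\gamma$ factors as $E\to E'\to E(t)$, so $\gamma F=0$.

Since $H^0(V(j-1))=0$, the Koszul complex of $\gamma$ and $\ell^{i-1}$ shows that no nonzero element of $H^1(V)$ is killed by both. So $\ell^{i-1}$ is injective on $F$. Lemma \ref{radical} yields
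\begin{equation}
\label{tpos}
2D\leq4u-1+r_{2i}-b_{i-1}+2r_t .
\end{equation}

If $j\geq3$, then $b_{j-1}-b_{i-1}\geq2r_t$: the left side is at least $15$ for $t=1$, and at least $b_t$ for $t\geq2$. Adding $2D\leq8u+4-2b_{j-1}$ to \eqref{tpos} and using Lemma \ref{num}(3), we get
$$
4D\leq12u+7+b_i+b_{i-1}+2r_t-2b_{j-1}\leq12u+7 .
$$
This is (A). If $j=2$, then \eqref{tpos} gives $D\leq2u+8$. The determinant maps $\pp^{w-1}$ finitely into the $12$-dimensional variety of curves $\gamma^2\delta'=0$. So $w\leq13$, and $D\leq4u-6$ by \eqref{TW}. The sum of the two bounds gives (A).

\medskip
It remains to prove (B) in both cases. For $t\geq1$, summing Lemma \ref{num}(4) gives
$$
\lambda_j-\lambda_i\geq b_i-b_{i-1}+2+\sum_{l=2}^t2s_l=b_i-b_{i-1}+2r_t-6 .
$$
Also $\lambda_j\leq\lambda_k$. So \eqref{tzero} and \eqref{tpos} both imply $2D\leq4u+5+\lambda_k$. By \eqref{vv} we get $2(D+2(v-u))\leq2(4v-b_k)+1$, which gives (B). This completes the proof of Theorem \ref{bounds}. \qed

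\section{Connectedness}
\label{connected}

We need a standard application of the Fulton--Lazarsfeld theorem.

\begin{lemma}
\label{quot}
Let $W$ be a rank two bundle on $C$. If $\deg W-2\alpha\geq g$, then the Quot scheme of rank one subsheaves of $W$ of degree $\alpha$ is connected.
\end{lemma}
\begin{proof}
It maps onto $\{A\in\Pic^\alpha(C):h^0(W\otimes A^{-1})>0\}$ with projective spaces as fibers. For a large divisor $B$, this set is the locus where
$$
H^0(W\otimes A^{-1}(B))\to H^0(W\otimes A^{-1}(B)|_B)
$$
fails to be injective. The source is an extension of Picard bundles, so it has ample dual. The target is a sum of numerically trivial line bundles. By \cite{FL}, such a locus is connected when its expected codimension is less than $g$. Here the expected codimension is $2g-1-(\deg W-2\alpha)$.
\end{proof}

\begin{theorem}
\label{conn}
For $c_2>N_0$, the space $\Mb(c_2)$ is nonempty and connected.
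\end{theorem}
\begin{proof}
We have $N_0-r_{k+1}=d(k-1)(k-3)/6\geq-1$, so $c_2\geq r_{k+1}$. As in \cite{Nijsse}, the locus of sheaves with a section is then nonempty and connected. Indeed, these sheaves are the nonsplit extensions of $J_P(1)$ by $\Oo_X$. For $c_2>r_{k+1}$ every $P$ occurs. For $c_2=r_{k+1}$ the $P$ which occur are those lying on a curve of degree $k+1$, and Hilbert schemes of points on connected curves are connected \cite{Fogarty}. So it suffices to show that each connected component $\Kk$ meets this locus.

For $c'\leq c_2$, let $\Kk(c')$ be the set of $G\in\Mb(c')$ such that the finite colength subsheaves of $G^{**}$ with second Chern class $c_2$ lie in $\Kk$. It is open and closed, because Quot schemes of points are connected. Choose $m\geq0$ minimal such that $h^0(G(m))>0$ for some $G$ in some $\Kk(c')$. Then choose $c'$ minimal. If $m=0$ we are done, by taking a subsheaf which contains the section. So assume $m\geq1$.

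Let $\mathcal P$ be the projective scheme of pairs $(E,\cc\sigma)$ with $E\in\Kk(c')$ and $0\neq\sigma\in H^0(E(m))$. By minimality, each such $E$ is locally free and each $\sigma$ has isolated zeros. By \eqref{serre}, $\mathcal P$ is homeomorphic to an open subset of the zero locus of $r_{k+2m+1}$ equations in a $\pp^{n-1}$-bundle over ${\rm Hilb}^n(X)$. By \eqref{threen}, all its components have dimension at least
$$
p(c'):=3c'-\chi-1-d\big(m(k-1-m)+\tfrac{k+1}2\big).
$$
Fix a smooth $C$ through a zero of some $\sigma$. Let $i\geq1$ be the largest degree of the zero divisor of $\sigma|_C$ over $\mathcal P$, attained by a divisor $\Delta$. The condition $\sigma|_\Delta=0$ consists of $2i$ equations. It therefore has a component $Y$ of dimension $\geq p(c')-2i$. For the pairs in $Y$ we have
$$
0\to L\to E|_C\to Q\to0,\qquad L=\Oo_C(-m)(\Delta),\quad Q=\Oo_C(m+1)(-\Delta).
$$

\smallskip
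\noindent{\em Step 1. If $\dim Y\geq2$, then $Q\cong\Oo_C(-m')$ with $m'\geq m$.}
Normalize the universal bundle $\Ee$ on $Y\times X$ so that $\sigma$ is a section of $\Ee(m)$. Its restriction to $Y\times C$ is an extension of $\Dd\boxtimes Q$ by $\Oo_Y\boxtimes L$, for some line bundle $\Dd$. So $(\deg L-\deg Q)c_1(\Dd)$ is the pullback by $\pi$ of an ample class.

If $\deg L=\deg Q$, then $E$ is constant on $Y$. So $Y\subset\pp\Hom(L,E|_C)$ has dimension $\leq1$, which is excluded. Hence the degrees differ. Then $Y\to M(c')$ is injective, since by maximality of $i$ two independent sections vanishing on $\Delta$ would give $E|_C\cong L\oplus L$. So $\Dd$ or $\Dd^{-1}$ is ample.

Pull everything back to a smooth projective surface $S$ mapping generically finitely to $Y$. For $x\in C$, the bundle $\Ee_x$ on $S$ is an extension of $\Dd$ by $\Oo_S$. If $\Dd^{-1}$ is nef and big, put $A_x:=\Oo_S$. If $\Dd$ is nef and big, the extension splits by Kawamata--Viehweg vanishing; put $A_x:=\Dd$. In either case $A_x\subset\Ee_x$ is the only line subbundle in its numerical class, and $\Hom$ and ${\rm Ext}^1$ from $A_x$ to $\Ee_x/A_x$ vanish. The relative Quot scheme of such subbundles is therefore \'etale and injective over $X$. So the $A_x$ extend to a line subbundle of $\Ee$ over $S\times U$, for a Zariski neighborhood $U$ of $C$.

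The complement of $U$ is finite. Restricting to a point of $S$, we obtain a map $\Oo_X(-m')\to E$, with $m'\geq m$, which is a subbundle along $C$. In the first case its restriction to $C$ is $L$, contradicting $i\geq1$. In the second case it maps isomorphically to $Q$.

\smallskip
\noindent{\em Step 2. Elementary modifications.}
Fix $(E,\sigma)\in Y$, and put $E':=\ker(E\to Q)$ and $W:=E'(1)|_C$, of degree $2d$. For a rank one subsheaf $A\subset W$, let $F_A\subset E'(1)$ be its preimage. It has determinant $\Oo_X(1)$ and second Chern class $c'+\deg Q-\deg A$. It is stable because $h^0(E')=0$. The subsheaf $Q=E/E'$ gives back $E$. The section $\sigma$ lies in $E'(m)$ and defines a subsheaf $\Oo_C(1-m)\subset W$. If $A$ is contained in this subsheaf, then $h^0(F_A^{**}(m-1))>0$.

If $Q\cong\Oo_C(-m')$ with $m'\geq m$, then $\pp\Hom(Q,W)$ joins $E$ to such an $F_A$. This contradicts the choice of $m$. By Step 1, it follows that $2i\geq p(c')-1$.

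Put $I:=i+c_2-c'$. The subsheaves $A\subset Q$ of degree $(m+1)d-I$ give points of $\Kk$. We will show that
\begin{equation}
\label{goal}
I\geq2md,\qquad 2I-2md\geq g .
\end{equation}
By the first inequality, $\Oo_C(1-m)$ also has subsheaves of this degree. By the second and Lemma \ref{quot}, they too give points of $\Kk$. This again contradicts the choice of $m$, and so will finish the proof.

\smallskip
\noindent{\em Step 3. Proof of \eqref{goal}.}
Suppose $2m\leq k$. Since $i\geq1$, we have $3I\geq p(c_2)\geq p(N_0)$, that is
$$
3I+1\geq5\chi-d\big(m(k-1-m)+2k-1\big).
$$
The resulting bounds are weakest at $m=k/2$, where they read
\begin{align*}
3(I-2md)+1&\geq d(7k^2-34k+42)/12>0,\\
\tfrac32(2I-2md-g+1)+1&\geq d(7k^2-25k+33)/12>1 .
\end{align*}

Suppose $2m\geq k+1$. Then $h^0(E(m-1))=0$ and $h^2(E(m-1))=h^0(E(k-m))=0$. By \eqref{RR}, $c'\geq N_0+(m-1)(m-k)d$. Substituting this in $2I\geq2(c_2-c')+p(c')-1$ gives
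$$
2I+2\geq5\chi+d(2m^2-2mk-k+1).
$$
Minimizing over real $m$, we get
\begin{align*}
2(I-2md)+2&\geq d(2k^2-8k+9)/6>0,\\
(2I-2md-g+1)+2&\geq d(2k^2-5k+15)/6>2 .
\end{align*}
In both cases \eqref{goal} follows, as $I$ is an integer.
\end{proof}

\section{Grothendieck's connectedness theorem}
\label{uhlenbeck}

\begin{theorem}[Grothendieck]
\label{groth}
Let $R$ be a complete noetherian local domain of dimension $N$, and let $f_1,\dots,f_h$ lie in its maximal ideal. Then ${\rm Spec}\,R/(f_1,\dots,f_h)$ cannot be disconnected by removing a closed subset of dimension $\leq N-h-2$.
\end{theorem}
\begin{proof}
See \cite[Expos\'e XIII, Th\'eor\`eme 2.1]{SGA2}.
\end{proof}

We apply this to the Donaldson--Uhlenbeck space. The construction below is an algebraic substitute for the gluing description of its ends in gauge theory.

\begin{proposition}
\label{local}
For $c_2\geq N_1$, each fiber $\Phi\subset\Mb(c_2)$ of $\pi$ meets the closure of exactly one irreducible component of $M(c_2)$.
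\end{proposition}
\begin{proof}
The fiber is given by a bundle $E$ and a cycle. Choose a smooth curve $\Gamma\in|\Oo_X(2n)|$, with $2n>k$, which avoids the cycle. Choose a line subbundle $A\subset E|_\Gamma$ of very negative degree, with quotient $B$. Put $\epsilon:=\deg B-\deg A$.

Let $\tilde\Hh$ be the space of pairs consisting of a sheaf $F\in\Mb(c_2)$ and a subbundle of $F|_\Gamma$ isomorphic to $A$, where $F$ is locally free along $\Gamma$ and $H^1(A^{-1}\otimes F|_\Gamma)=0$. It is smooth over $\Mb(c_2)$, with irreducible fibers of dimension $b:=\epsilon+1-2g_\Gamma$. To such a pair associate $F^+:=\ker(F\to B)$. With $L:=B(-\Gamma)$ there is an exact sequence
$$
0\to L\to F^+|_\Gamma\to A\to0 ,
$$
and $F(-\Gamma)=\ker(F^+\to A)$. The sheaf $F^+$ has odd degree. The moduli space $\Mb^+$ of stable sheaves with its invariants has expected dimension $N:=e(c_2)+2\epsilon-\Gamma^2$.

The bundle $E^+$ is stable. Indeed, a destabilizing $\Oo_X(t)\to E^+\subset E$ has $t>-n$. Its restriction to $\Gamma$, as a map to $E|_\Gamma$, lands in $A$ and so vanishes. This would give $\Oo_X(t+2n)\subset E$.

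Also $E^+$ is not potentially obstructed. A trace-free map $E^+\to E^+(k)$ preserves $L$ for degree reasons. So it comes from a map $\phi:E\to E(k)$ which preserves $A$, with some eigenvalue $\alpha$. Then $\phi|_\Gamma-\alpha$ factors through a map $B\to E(k)|_\Gamma$, which is zero. Taking traces gives $\phi|_\Gamma=0$, and so $\phi=0$ because $2n>k$.

Let $f:\Mb^+\to U$ be the Stein factorization of the morphism to the Donaldson--Uhlenbeck space. The sheaves $F^+$ for $F\in\Phi$, formed with our chosen subbundle, make up a whole fiber $\Phi^+=f^{-1}(p)$. The space $\Mb^+$ is smooth along $\Phi^+$, so $U$ is normal at $p$.

Choose a multiple $\Gamma'$ of $\Gamma$ so large that ${\rm End}^0(E^+)(k)|_{\Gamma'}$ has no sections. By semicontinuity, the double duals of sheaves near $\Phi^+$ are not potentially obstructed. By \eqref{strata}, bundles are then dense near $\Phi^+$. So $U$ has dimension $N$ at $p$.

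Since $\Hom(L,E^+|_\Gamma)=\cc$, the modification identifies $\tilde\Hh$, near $\Phi^+$, with the locus of $G\in\Mb^+$ such that $\Hom(L,G|_\Gamma)\neq0$. This locus is the preimage of a closed subset $\Hh$ of a Zariski neighborhood of $p$. We claim that $\Hh$ is defined analytically near $p$ by
$$
h:=h^1(L^{-1}\otimes E^+|_\Gamma)=\epsilon-\Gamma^2+2g_\Gamma-1
$$
equations. Indeed, $E^+|_{\Gamma'}$ is simple, and simple bundles on $\Gamma'$ are parametrized by an algebraic space \cite[Theorem 7.4]{AK}. Restriction maps a neighborhood of $\Phi^+$ to that space, and maps $\Phi^+$ to one point. On a small analytic neighborhood of this point, the cohomology of $L^{-1}\otimes G|_\Gamma$ is computed by a complex $\Oo\to\Oo^h$. Its $h$ entries pull back to functions near $\Phi^+$. These descend to $U$ because $f_*\Oo=\Oo$.

Now $N-h=e(c_2)+b$. Let $\Hh^\circ\subset\Hh$ be the open subset where $F$ is a bundle and is not potentially obstructed. It is homeomorphic to a smooth variety of dimension $N-h$. A point of its complement is determined by $F^{**}\in M(c_2')$, a cycle of degree $c_2-c_2'$, and the subbundle. The points where $F^{**}$ is potentially obstructed form a set of dimension $\leq N-h-2$, by Theorem \ref{bounds}(B). The other points have $c_2'<c_2$, and form sets of dimension at most $e(c_2')+2(c_2-c_2')+b\leq N-h-2$.

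Every component of $\Hh$ through $p$ has dimension $\geq N-h$, so it meets $\Hh^\circ$. Two components can meet only outside $\Hh^\circ$. Theorem \ref{groth}, applied to the domain $\widehat\Oo_{U,p}$, shows that exactly one component passes through $p$. As $f$ is proper, $\Phi$ therefore meets the closure of $M(c_2)$. Finally, $\tilde\Hh\to\Mb(c_2)$ is smooth with irreducible fibers. So distinct components of $M(c_2)$ whose closures meet $\Phi$ would give distinct components of $\Hh$ through $p$.
\end{proof}

\section{Irreducibility}

\begin{theorem}
\label{bundles}
For $c_2\geq N_1$, the space $M(c_2)$ is nonempty, irreducible, good and normal.
\end{theorem}
\begin{proof}
By Proposition \ref{local}, the images under $\pi$ of the closures of the components of $M(c_2)$ partition $\pi(\Mb(c_2))$ into closed sets. By Theorem \ref{conn} there is exactly one of them. Theorem \ref{bounds}(B) with $c=c_2$ shows that the potentially obstructed locus has dimension $\leq e(c_2)-2$. So $M(c_2)$ is good. It is a local complete intersection which is smooth in codimension one, hence normal.
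\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Corollary \ref{small} settles nonemptiness and the case $c_2=d-1$. Let $u\geq1$. By \eqref{strata}, the stratum $M(c_2,d-1)$ is irreducible of dimension $3u+2$. It is closed because it is the lowest stratum. By Theorem \ref{bounds}(A), the other sheaves with potentially obstructed double dual form a set of dimension $\leq3u+1$. The remaining sheaves form a set of dimension $\leq e(c_2)$, and those among them which are not bundles form a set of dimension $<e(c_2)$. Note that
$$
e(c_2)=3u+2+(c_2-N_2).
$$

If $c_2<N_2$, the lowest stratum has larger dimension than its complement, and than $e(c_2)$. So it is a component of excess dimension. It is not the only component, since $M(c_2,d)\neq\emptyset$.

If $c_2=N_2$, every component has dimension $\geq3u+2$. By Theorem \ref{bundles}, the components are exactly the closure of $M(c_2)$ and the lowest stratum. If $c_2>N_2$, only the first of these is large enough, so $\Mb(c_2)$ is irreducible.

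Suppose $c_2\geq N_2$, that is $u\geq b_k$. A bundle $E\in M(d-1)$ has $h^0(V(k))\leq b_k$. Preserving a general length one quotient is a nontrivial linear condition on any nonzero space of trace-free maps $E\to E(k)$. So a general point of the lowest stratum is not potentially obstructed. The whole potentially obstructed locus of $\Mb(c_2)$ therefore has dimension $\leq3u+1$. This gives goodness for $c_2\geq N_2$ and normality for $c_2>N_2$. Connectedness is Theorem \ref{conn}.
\end{proof}

\section{The remaining range for bundles}
\label{remaining}

For $r_{k+1}<c_2<N_0$, the extensions \eqref{serre} with $m=0$ and $P$ general give a family of potentially obstructed bundles. Its dimension is $e(c_2)+N_0-c_2-1\geq e(c_2)$, so $M(c_2)$ is not good. This is the well-known construction used in \cite{OG,Mestrano}, and the range is nonempty for $d\geq8$.

The best uniform statement one could hope for is thus that $M(c_2)$ is irreducible and good whenever $c_2\geq N_0$, that is, whenever $\chi(E)\leq0$. This holds on the quintic by \cite{MS}. We have not proved it in higher degree: Theorem \ref{main} leaves open the irreducibility of $M(c_2)$ for $N_0\leq c_2<N_1$. On the sextic, this is the single value $c_2=19$.

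\end{document}
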